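\documentclass[12pt,a4paper]{scrartcl}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=\textup{(\roman*)}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bo}{\mathbf{0}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nl}{nl}
\DeclareMathOperator{\conv}{conv}
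\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lc}{lc}

\title{Polar Degrees of Matroids for All Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the polar degrees of the coordinate-wise power $L^m$ of a linear space $L\subseteq\PP^n$ for every rational $m\neq0$. This extends the formula of Briand, Kayser and Weigert for negative integers and settles the case of positive exponents, which they left open. More generally, for connected matroids a single formula gives the polar degrees of every variety obtained from $L$ by taking powers and projective duals repeatedly. These degrees determine the Tutte polynomial but are not determined by it. The proof rests on a Bernstein-type root count on $L\times L^\perp$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $L\subseteq\PP^n$ be a linear space of dimension $0\le d<n$ that meets the torus $\TT^n$, and let $M$ be its matroid on $E=\{0,\dots,n\}$. For a rational number $m\neq0$ with denominator $k\geq1$, the \emph{coordinate-wise power} $L^m$ is the closure of
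\[
\{\xi\in\TT^n \mid \xi^k=x^{km}\text{ for some }x\in L\cap\TT^n\}.
\]
Thus $L^{-1}$ is the reciprocal linear space, and $L^{1/k}$ is the Kummer cover of the hyperplane arrangement in $L$. If $k>1$, then $L^m$ may be reducible, and we add polar degrees over its components. We write $\mu_0=\deg X,\mu_1,\dots$ for the polar degrees of a variety $X$, and $\delta_i=\mu_{\dim X-i}$.

Motivated by conjectures of Matsubara-Heo and Telen \cite{MT}, Briand, Kayser and Weigert expressed the polar degrees of $L^{-1}$ through the characteristic polynomial $\chi_M$ \cite[Theorem 1]{BKW1}, and extended this to all negative integers $m$ \cite[Theorem 4.8]{BKW1}. They work on the conormal fan of Ardila, Denham and Huh \cite{ADH}. That fan does not resolve the map needed for positive exponents, and their closing remark leaves this case open. Our first theorem covers the whole range.

\begin{maintheorem}\label{thm:powers}
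Let $m\in\QQ\setminus\{0\}$ have denominator $k$, and let $r_1,\dots,r_{c(M)}$ be the ranks of the connected components of $M$. Put $u=(m-1)z$ and $v=m+(m-1)z$. Then
\[
\sum_{j=0}^d\mu_j(L^m)z^j=\frac{k^{n+1}}{|km|^{c(M)}}\cdot
\begin{cases}
v^{d+1}\chi_M(u/v)&\text{if }m<0,\\
u^{d+1}\chi_M(v/u)&\text{if }0<m<1,\\
\prod_{i}(v^{r_i}-u^{r_i})&\text{if }m\geq1.
\end{cases}
\]
\end{maintheorem}

For negative integers $m$ this is the formula of \cite{BKW1}. For $m\ge1$, the answer depends on nothing but the sizes and ranks of the components.

The varieties $L^m$ are not closed under projective duality, so Theorem~\ref{thm:powers} is not yet the natural statement. Suppose that $M$ is connected. For rational numbers $p\neq q$ with least common denominator $k$, let $L_{p,q}=L^p\star(L^\perp)^q$ be the closure of
\[
\{\xi\in\TT^n\mid \xi^k=x^{kp}y^{kq}\text{ for some }x\in L\cap\TT^n,\ y\in L^\perp\cap\TT^n\}.
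\]
Then $L_{m,0}=L^m$ and $L_{p,q}^\vee=L_{1-p,1-q}$. The $L_{p,q}$ with $p,q\in\ZZ$ are exactly the varieties obtained from $L$ by nonzero integer powers and duality (Lemma~\ref{lem:conormal}).

To state their polar degrees, let $z_0,\dots,z_l$ be a path in $\RR^2$ with steps $z_j-z_{j-1}=(\alpha_j,-\beta_j)$. With $\nl A=|A|-\rk A$, put
\begin{equation}\label{eq:path}
\langle z_0,\dots,z_l\rangle_M=\sum_{\emptyset=A_0\subseteq A_1\subseteq\dots\subseteq A_l=E}\ \prod_{j=1}^l\alpha_j^{\rk A_j-\rk A_{j-1}}\,\beta_j^{\nl A_j-\nl A_{j-1}}.
\end{equation}
Given a convex polygon $P$, choose a leftmost vertex and a lowest vertex. Let $\gamma^+$ be the clockwise and $\gamma^-$ the counterclockwise boundary path from the former to the latter. If the two vertices coincide, then $\gamma^+$ is the full loop and $\gamma^-$ is constant. Set $\Phi_M(P)=\langle\gamma^+\rangle_M-\langle\gamma^-\rangle_M$.

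\begin{maintheorem}\label{thm:main}
Let $M$ be connected, and let $p\neq q$ be rational numbers with least common denominator $k$. For $s,t>0$ put $\bt=t\,(p,q)$ and $\bs=s\,(1-p,1-q)$. Then
\[
\sum_{i\geq0}\delta_i(L_{p,q})\,s^{n-i}t^{i+1}=\frac{k^n}{|p-q|}\,\Phi_M\big(\conv(\bo,\bs,\bt)\big).
\]
\end{maintheorem}

Exchanging $L$ and $L^\perp$ exchanges $p$ and $q$. For $p>q$, the polynomial $\Phi_M$ in the theorem reads as follows.
\[
\begin{array}{l|l@{\qquad\quad}l|l}
1\le q<p&\langle\bs,\bt,\bo,\bs\rangle & 0\le q\le1\le p&\langle\bs,\bt,\bo\rangle-\langle\bs,\bo\rangle\\
0\le q<p\le1&\langle\bo,\bs,\bt,\bo\rangle & q\le0,\ 1\le p&\langle\bs,\bt\rangle-\langle\bs,\bo,\bt\rangle\\
q<p\le0&\langle\bt,\bo,\bs,\bt\rangle & q\le0\le p\le1&\langle\bo,\bs,\bt\rangle-\langle\bo,\bt\rangle
\end{array}
\]
The right column consists of evaluations of the Tutte polynomial. The left column contains finer invariants (Example~\ref{ex:notTutte}).

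Several ingredients and special cases have earlier sources. Dey, G\"orlach and Kaihnsa \cite{DGK} found $\deg L^m$ for positive integers $m$, and studied iterated duals and reciprocals of power sum hypersurfaces. The dual of $L^2$ is the configuration hypersurface. The case $m=2$ can also be read off from Bloch's incidence variety, studied in \cite{BDSW}, and we claim no novelty for it. Our parametrization of conormal varieties extends those of \cite[Proposition 4.1]{MT} and \cite{BKW1}. The sums \eqref{eq:path} are a form of Wakefield's chain Tutte polynomials \cite{Wak}, and are convolutions of the matroid characters used in \cite{DHKT}. Weighted sums of polar degrees appear as root counts in \cite{KKS}. Our use of Puiseux series and initial systems follows Bernstein \cite{Ber}.

The proof of Theorem~\ref{thm:main} does not resolve any rational map. It has three steps.
\begin{enumerate}[label=\arabic*.]
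\item We identify the generating function of the polar degrees with the number of solutions of $n+1$ trinomial equations $f_i(x_i,y_i)=0$ on the cone over $L\times L^\perp$ (Section~\ref{sec:reduction}).
\item We count the solutions of such systems for six elementary kinds of polynomials, by degenerating one equation at a time (Section~\ref{sec:elementary}).
\item Minkowski additivity then gives the count for arbitrary Newton polygons (Theorem~\ref{thm:roots} in Section~\ref{sec:closed}).
\end{enumerate}

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:proof} carries out these steps. Section~\ref{sec:applications} treats dual degrees, matroid determinants with positive exponent, the Tutte polynomial, and powers whose exponent varies with the coordinate.

\section{Preliminaries}\label{sec:prelim}

The ground field $\KK$ is algebraically closed of characteristic $0$. We put $N=|E|$, and $\widehat X$ denotes the affine cone over $X$. Products and powers of vectors are taken coordinate-wise.

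\subsection{Matroids and polygons}

Our reference for matroids is \cite{Oxl}. The matroid $M$ of a subspace $V\subseteq\KK^E$ assigns to $A\subseteq E$ the dimension $\rk A$ of the projection of $V$ to $\KK^A$. The matroid $M^\perp$ of $V^\perp$ has rank function $\rk^\perp A=|A|+\rk(E\setminus A)-\rk E$. For a partition $E=A\sqcup C\sqcup R$, the \emph{minor} $V/A\backslash C=\{x_R\mid x\in V,\ x_A=0\}$ has orthogonal complement $V^\perp/C\backslash A$.

The matroid $M$ is connected if and only if $\rk A+\rk(E\setminus A)>\rk E$ whenever $\emptyset\ne A\neq E$. In that case, every diagonal matrix preserving $V$ is scalar. If moreover $N\ge2$, then $M$ has no loops and no coloops. We use the invariants
\[
\chi_M(z)=\sum_{A\subseteq E}(-1)^{|A|}z^{\rk E-\rk A},\qquad T_M(X,Y)=\sum_{A\subseteq E}(X-1)^{\rk E-\rk A}(Y-1)^{\nl A},
\]
and $\beta(M)=(-1)^{\rk E-1}\chi_M'(1)$. The \emph{greedy basis} of a linear order on $E$ consists of the elements that are not spanned by their predecessors. Its complement is the greedy basis of $M^\perp$ for the reversed order.

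Polygons are convex and may be points or segments. A segment has two opposite edges. An edge has \emph{angle} $\theta\in[0,2\pi)$ if its clockwise edge vector is a positive multiple of $(\sin\theta,\cos\theta)$. Its inward normal is then $(\cos\theta,-\sin\theta)$. We distinguish two kinds of edges.
\begin{itemize}
\item An edge is \emph{outer} if $0<\theta<3\pi/2$, that is, if its inward normal has a negative coordinate. Outer edges are oriented clockwise and ordered by increasing angle.
\item An edge is \emph{inner} if $3\pi/2<\theta<2\pi$, that is, if its inward normal has two positive coordinates. Inner edges are oriented counterclockwise and ordered by decreasing angle.
\end{itemize}
We write the vector of an oriented edge $\varepsilon$ as $(\alpha(\varepsilon),-\beta(\varepsilon))$.

\begin{definition}
For a family of polygons $\mathbf P=(P_i)_{i\in E}$ let
\[
S^+_M(\mathbf P)=\sum_{(\varepsilon_i)}\ \prod_{i\in B}\alpha(\varepsilon_i)\prod_{i\notin B}\beta(\varepsilon_i).
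\]
The sum runs over all choices of one outer edge $\varepsilon_i$ of each $P_i$, and $B$ is the greedy basis for an order on $E$ that lists the chosen edges in order. Define $S_M^-(\mathbf P)$ in the same way with inner edges.
\end{definition}

Ties do not matter. Indeed, edges of equal angle have proportional vectors, and the number of elements of $B$ in a class of tied elements is fixed.

\begin{lemma}\label{lem:S}
\begin{enumerate}
\item $S_M^\pm$ is translation invariant and Minkowski additive in each $P_i$.
\item $S_M^+$ is unchanged if we replace $M$ by $M^\perp$ and swap the two coordinates of $\RR^2$.
\item If $M$ is nonempty without loops or coloops and $P$ is two-dimensional, then $S^\pm_M(P,\dots,P)=\langle\gamma^\pm\rangle_M$. In particular, $\Phi_M(P)$ does not depend on the chosen vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
The edge vector of a given angle is Minkowski additive, which gives (i). Swapping coordinates reverses the order of the outer edges and exchanges $\alpha$ with $\beta$, which gives (ii).

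For (iii), note that $\gamma^+$ lists the outer edges in order and $\gamma^-$ lists the inner edges in order, except for a possible vertical first step and a possible horizontal last step. A vertical first step forces $A_1$ in \eqref{eq:path} to consist of loops. A horizontal last step forces $E\setminus A_{l-1}$ to consist of coloops. These sets are therefore empty, and both steps can be omitted. Now let the elements of $A_j\setminus A_{j-1}$ choose the $j$-th edge. Exactly $\rk A_j-\rk A_{j-1}$ of them lie in $B$, so the two sums agree term by term.
\end{proof}

\subsection{Polar degrees and conormal varieties}

Let $X\subseteq\KK^E$ be a variety of pure dimension. Its conormal variety $\Gamma\subseteq\KK^E\times\KK^E$ is the closure of the set of pairs $(\xi,\eta)$ with $\xi\in X$ smooth and $\eta\perp T_\xi X$. It has pure dimension $N$. Conversely, an irreducible variety of dimension $N$ on which the form $\sum_i\eta_i\,d\xi_i$ vanishes is the conormal variety of the closure of its first projection. This follows from generic smoothness of that projection.

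Let $b_j(\Gamma)$ be the number of points of $\Gamma$ that satisfy $j$ general affine-linear equations in $\xi$ and $N-j$ general affine-linear equations in $\eta$. Put
\[
C_\Gamma(s,t)=\sum_jb_j(\Gamma)\,s^{N-j}t^j .
\]
If $X=\widehat Y$ for a nonempty projective variety $Y\subsetneq\PP^n$, then $C_\Gamma=\sum_i\delta_i(Y)s^{n-i}t^{i+1}$. The number $\delta_0(Y)$ is nonzero exactly when $Y^\vee$ is a hypersurface, and it is then the degree of $Y^\vee$. For cones, $C_\Gamma$ is the multidegree of $\Gamma$, so it is multiplicative under products; see also \cite[Section 2.2]{BKW1}.

The next lemma evaluates $C_\Gamma$ by a single root count. Let $\widetilde\Gamma$ be the closure of $\{(\lambda,\lambda\xi,\eta)\mid\lambda\in\KK^\times,\ (\xi,\eta)\in\Gamma\}$, and let $\Gamma_\infty=\widetilde\Gamma\cap\{\lambda=0\}$. For $U\subseteq E$, let $\Gamma_\infty^U$ be the locus in $\Gamma_\infty$ where $(\xi_i,\eta_i)=(0,0)$ holds exactly for $i\in U$.

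\begin{lemma}\label{lem:weighted}
Suppose that $\dim\Gamma^U_\infty\le N-|U|$ for all $U\subseteq E$. For positive integers $s,t$ and general coefficients, the system
\[
c_i\xi_i^t+c_i'\eta_i^s=c_i''\qquad(i\in E)
\]
has exactly $C_\Gamma(s,t)$ solutions on $\Gamma$. They all lie in any dense open subset fixed in advance.
\end{lemma}

\begin{proof}
The variety $\widetilde\Gamma$ is bihomogeneous of pure dimension $N+1$ and has multidegree $C_\Gamma$. Grade its coordinate ring by $\deg\lambda=\deg\xi_i=s$ and $\deg\eta_i=t$. The multidegree is the lowest-order part of the numerator of the bigraded Hilbert series, expanded at $(1,1)$ \cite[Section 8.5]{MS}. Hence, as $z\to1$, the Hilbert series for our grading is asymptotic to
\[
\frac{C_\Gamma(s,t)}{s^{N+1}t^N(1-z)^{N+1}} .
\]

The polynomials $g_i=c_i\xi_i^t+c_i'\eta_i^s$ are homogeneous of degree $st$. On $\Gamma_\infty^U$, the $N-|U|$ polynomials $g_i$ with $i\notin U$ are general members of base-point-free linear systems, so they have finitely many common zeros. This zero set is stable under the $\KK^\times$-action given by the grading, so it is empty unless $U=E$. Thus $\lambda$ and the $g_i$ form a homogeneous system of parameters.

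The coordinate ring is therefore a finite module over $\KK[\lambda,g_i]$, say of rank $\rho$. Its Hilbert series is then asymptotic to $\rho/\big(s(st)^N(1-z)^{N+1}\big)$, and so $\rho=C_\Gamma(s,t)$. A general fiber of the finite map $(\lambda,g)$ consists of $\rho$ points, and by homogeneity we may take $\lambda=1$. Finally, $N$ general equations of the given form have no solution on a fixed subset of dimension less than $N$.
\end{proof}

\subsection{Root counts and Puiseux solutions}

For a subspace $V\subseteq\KK^E$ put $\Lambda_V=V\times V^\perp\subseteq(\KK^2)^E$. Let $\Lambda_V^\circ$ be the open subset where no coordinate vanishes. We have $\dim\Lambda_V=N$, and $\Lambda_V^\circ$ is empty if $N=1$.

\begin{lemma}\label{lem:additive}
Let $f_i\in\KK[x^{\pm1},y^{\pm1}]$, $i\in E$, have fixed supports and general coefficients, and let $P_i$ be their Newton polygons. The system $f_i(x_i,y_i)=0$ has finitely many solutions on $\Lambda_V^\circ$, all simple. Their number $Z_V(\mathbf P)$ depends only on $V$ and the polygons. It is translation invariant and Minkowski additive in each $P_i$.
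\end{lemma}

\begin{proof}
Take a smooth projective toric surface $Y$ whose fan refines the normal fans of all polygons under consideration, and take the closure of $\Lambda_V^\circ$ in $Y^E$. Each $f_i$ gives a general member of a base-point-free linear system, pulled back from the $i$-th factor. Its divisor class depends additively on $P_i$ up to translation. By Bertini's theorem, the $N$ divisors have no common point on the boundary and meet transversally on $\Lambda_V^\circ$. So $Z_V(\mathbf P)$ is their intersection number.
\end{proof}

Let $\mathcal K$ be the field of Puiseux series in $\tau$, with valuation $\nu$ and leading coefficient $\lc$. To a point $(x,y)\in\Lambda_V(\mathcal K)$ we attach the points $w_i=(\nu(x_i),\nu(y_i))\in(\QQ\cup\{\infty\})^2$, and we compare them coordinate-wise. The following observation is where the orthogonality of the two factors enters.

\begin{lemma}\label{lem:leading}
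Let $w\in\QQ^2$ be a minimal element of $\{w_i\mid i\in E\}$, and let $R=\{i\mid w_i=w\}$. Then $(\lc x_i,\lc y_i)_{i\in R}\in\Lambda^\circ_{V'}$ for some minor $V'\subseteq\KK^R$ of $V$. In particular, $|R|\ge2$.
\end{lemma}

\begin{proof}
Write $w=(w',w'')$. Put $A=\{i\mid\nu(x_i)>w'\}$ and $C=E\setminus(A\cup R)$. By minimality, $\nu(y_i)>w''$ for all $i\in C$. The coefficient of $\tau^{w'}$ in $x$ is a vector of $V$ that vanishes on $A$. The coefficient of $\tau^{w''}$ in $y$ is a vector of $V^\perp$ that vanishes on $C$. Hence $V'=V/A\backslash C$ works.
\end{proof}

We also need conservation of number, in the following standard form.

\begin{lemma}\label{lem:conservation}
Consider $N$ polynomial equations on $\KK^N$ with coefficients in $\KK[\tau]$, and suppose that their zero scheme at $\tau=0$ is finite.
\begin{enumerate}
\item If all coordinates of all solutions over $\mathcal K$ have nonnegative valuation, then the zero scheme for general $\tau\in\KK$ is finite and has the same length as at $\tau=0$.
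\item Suppose that the origin is a solution for all $\tau$, and that it is the only solution over $\mathcal K$ whose coordinates all have positive valuation. Then its multiplicity for general $\tau\in\KK$ is the same as at $\tau=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a solution for $\tau=0$ of multiplicity $\mu$, the equations and $\tau$ form a regular sequence. The completed local ring of the family is therefore free of rank $\mu$ over $\KK[[\tau]]$. So the solutions over $\mathcal K$ that specialize to this point have total multiplicity $\mu$. This proves both claims for the generic fiber, and hence for general $\tau$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{From polar degrees to a root count}\label{sec:reduction}

In this subsection $M$ is connected and $V=\widehat L$. With Section~\ref{sec:mixed} in mind, we let the exponents depend on the coordinate. Fix an integer $k\geq1$, numbers $p_i\neq q_i$ in $\frac1k\ZZ$, and constants $\kappa_i\in\KK^\times$. Put
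\[
\widetilde\Lambda=\big\{(x,y,\xi,\eta)\ \big|\ (x,y)\in\Lambda_V^\circ,\quad \xi_i^k=x_i^{kp_i}y_i^{kq_i},\quad \xi_i\eta_i=\kappa_ix_iy_i\ \text{ for all }i\big\}.
\]
The projection $\widetilde\Lambda\to\Lambda_V^\circ$ is a Galois cover of degree $k^N$. Since $p_i\ne q_i$, the projection to the torus with coordinates $(\xi,\eta)$ is finite. Let $\Gamma^\circ$ be its image, and let $\Gamma$ be the closure of $\Gamma^\circ$ in $\KK^E\times\KK^E$. It has pure dimension $N$.

\begin{lemma}\label{lem:conormal}
Let $(p_i,q_i)=(p,q)$ and $\kappa_i=1$ for all $i$, and let $k$ be the least common denominator of $p$ and $q$. Then $\Gamma$ is the conormal variety of $\widehat{L_{p,q}}$, and $L_{p,q}^\vee=L_{1-p,1-q}$. The varieties obtained from $L$ by nonzero integer powers and duality are exactly the $L_{p,q}$ with distinct $p,q\in\ZZ$.
\end{lemma}

\begin{proof}
On $\widetilde\Lambda$ we have $\sum\eta_i\,d\xi_i=p\sum y_i\,dx_i+q\sum x_i\,dy_i=0$. So each component of $\Gamma$ is the conormal variety of its projection. The Galois group permutes these projections transitively, so they have equal dimension and are the components of $\widehat{L_{p,q}}$. Exchanging $\xi$ and $\eta$ replaces $(p,q)$ by $(1-p,1-q)$, which gives the dual.

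For integer exponents, taking the $m$-th power replaces $(p,q)$ by $(mp,mq)$. Composing inversion and duality, in the two possible orders, adds $\pm(1,1)$. Hence every pair $p\neq q$ is reached from $L^{p-q}=L_{p-q,0}$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that $\Gamma$ is a conormal variety. Let $s,t$ be positive multiples of $k$, and let $P_i=\conv\big(\bo,\ t(p_i,q_i),\ s(1-p_i,1-q_i)\big)$. Then
\[
C_\Gamma(s,t)=\frac{k^N}{g}\,Z_V(\mathbf P),\qquad\text{where } g=\gcd\{k(p_i-q_i)\mid i\in E\}.
\]
\end{proposition}

\begin{proof}
We first check the hypothesis of Lemma~\ref{lem:weighted}. Let $(\bar\xi,\bar\eta)\in\Gamma_\infty^U$. By curve selection, this point is the limit at $\tau=0$ of $(\tau\xi,\eta)$ for some $(x,y,\xi,\eta)\in\widetilde\Lambda(\mathcal K)$. We have
\[
\nu(x_i)+\nu(y_i)=\nu(\xi_i)+\nu(\eta_i)\geq-1,
\]
with equality exactly for $i$ in $R_0=\{i\mid\bar\xi_i\bar\eta_i\neq0\}$. So every $w_i$ with $i\in R_0$ is minimal, and $R_0$ is a disjoint union of sets $R$ as in Lemma~\ref{lem:leading}. By that lemma, $(\lc x_i,\lc y_i)_{i\in R_0}$ lies in one of finitely many varieties of dimension $|R_0|$. These leading coefficients determine $(\bar\xi_i,\bar\eta_i)_{i\in R_0}$ up to finitely many choices. Each $i\notin R_0\cup U$ contributes only one nonzero coordinate. Thus $\dim\Gamma_\infty^U\le N-|U|$.

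Next we show that $\widetilde\Lambda\to\Gamma^\circ$ is generically $g$-to-one. Two points with the same image differ by $(x,y)\mapsto(\zeta x,\zeta^{-1}y)$, where $\zeta_i^{k(p_i-q_i)}=1$ for all $i$. There are finitely many such $\zeta$, so for general $x\in V$ the condition $\zeta x\in V$ forces $\zeta V=V$. Since $M$ is connected, $\zeta$ is a scalar, and $\zeta^g=1$. All $g$ such scalars occur.

Now pull the system of Lemma~\ref{lem:weighted} back to $\widetilde\Lambda$, where it has $g\,C_\Gamma(s,t)$ solutions. Since $k$ divides $s$ and $t$, it takes the form
\[
c_i\,x_i^{tp_i}y_i^{tq_i}+c_i'\kappa_i^s\,x_i^{s(1-p_i)}y_i^{s(1-q_i)}=c_i''\qquad(i\in E).
\]
This is the pullback of a general system on $\Lambda_V^\circ$ with Newton polygons $P_i$. So it has $k^NZ_V(\mathbf P)$ solutions.
\end{proof}

\subsection{Elementary systems}\label{sec:elementary}

We call the following polynomials \emph{elementary}. Here $a,b$ are coprime positive integers, and $c,c'\in\KK^\times$ are the coefficients.
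\[
\begin{array}{c|l|l|l}
\text{type}&f(x,y)&\text{outer edge vectors}&\text{inner edge vectors}\\\hline
1&x-c&(1,0)&\text{none}\\
2&y-c&(0,-1)&\text{none}\\
3&x^a-cy^b&(a,-b)&(a,-b)\\
4&x^a-cy^b-c'&(a,-b)&\text{none}\\
5&x^a(y^b-c')-c&(a,b),\ (0,-b)&\text{none}\\
6&y^b(x^a-c')-c&(a,0),\ (-a,-b)&\text{none}
\end{array}
\]
Up to scalar factors, rescaling $x$ and $y$ preserves each type. Swapping $x$ and $y$ exchanges types $1$ and $2$, exchanges types $5$ and $6$, and preserves types $3$ and $4$.

Throughout this subsection, $V\subseteq\KK^E$ is an arbitrary subspace with matroid $M$, so loops and coloops are allowed. The $f_i$ are elementary with general coefficients and Newton polygons $P_i$. We write $\mathcal Z\subseteq\Lambda_V$ for the zero scheme of the system $f_i(x_i,y_i)=0$. For $w\in\QQ^2$, the initial form $\init_wf$ collects the terms of $f$ of smallest $w$-weight.

\begin{lemma}\label{lem:initial}
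For every $w\in\QQ^2\setminus\{0\}$ and every minor $V'\subseteq\KK^R$ with $R\neq\emptyset$, the system $\init_wf_i(x_i,y_i)=0$, $i\in R$, has no solution in $\Lambda_{V'}^\circ$.
\end{lemma}

\begin{proof}
A monomial has no zero in the torus, so only the finitely many directions of edge normals matter. Let $(h,l)\in\ZZ^2$ be primitive and orthogonal to $w$. The system restricts each $x_i^hy_i^l$ to finitely many nonzero values. The map
\[
\Lambda_{V'}^\circ\to(\KK^\times)^R,\qquad(x,y)\mapsto x^hy^l,
\]
is constant on the orbits $(\lambda^lx,\lambda^{-h}y)$. As its source has dimension at most $|R|$, it is not dominant. Rescaling the variables of the $f_i$ multiplies the allowed values by arbitrary independent factors. For general coefficients, the allowed tuples therefore avoid the image.
\end{proof}

\begin{proposition}\label{prop:outer}
The scheme $\mathcal Z$ is finite of length $S^+_M(\mathbf P)$.
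\end{proposition}

\begin{proof}
We use induction on $N$ plus the number of polynomials of type $5$ or $6$. For $N=0$ both sides equal $1$.

\emph{Choice of an element.} By Lemma~\ref{lem:S}(ii), we may swap $x$ with $y$ and $V$ with $V^\perp$. We may thus assume one of two situations: either type $5$ occurs, or only types $1$ to $4$ occur and not all $f_i$ have type $2$. Among all outer edges of all $P_i$, pick an edge $\varepsilon$ of smallest angle $\theta_0$, and say it belongs to $P_e$. Then $0<\theta_0<\pi$, and $f_e$ has type $1$, $3$, $4$ or $5$. In each case
\[
f_e=x^ag(y)-h(y),\qquad g(0)\ne0,\qquad \varepsilon=(a,\deg g-\deg h).
\]
Here $g=y^b-c'$ in type $5$ and $g=1$ otherwise, and $a=1$ in type $1$.

\emph{The case of a loop.} If $e$ is a loop, then $x_e=0$ and $y_e$ is a free coordinate on $\Lambda_V$. So the length is $\deg h$ times the length for $V\backslash e$. The same holds for $S^+$, because $e$ never lies in $B$ and the numbers $\beta$ of the outer edges of $P_e$ add up to $\deg h$.

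\emph{The degeneration.} Suppose that $e$ is not a loop, and replace $f_e$ by $x^ag(y)-\tau h(y)$. For general $\tau\in\KK$ this is again an elementary system with general coefficients. At $\tau=0$ the equation factors as $x_e^a\prod_{g(\rho)=0}(y_e-\rho)$, and lengths of complete intersections are additive in such factors. Forgetting the coordinate $e$ identifies $\Lambda_V\cap\{x_e=0\}$ with $\Lambda_{V/e}$. By induction, the zero scheme at $\tau=0$ is finite of length
\[
a\,S^+_{M/e}\big((P_i)_{i\neq e}\big)+\deg g\cdot S^+_M(\mathbf P'),
\]
where the second summand occurs only in type $5$, and $\mathbf P'$ has the segment of type $2$ in place of $P_e$.

This number equals $S^+_M(\mathbf P)$. Indeed, in the terms with $\varepsilon_e=\varepsilon$ we may order $e$ first. Then $e\in B$, and $B\setminus e$ is the greedy basis of $M/e$. These terms give the first summand. The terms with $\varepsilon_e=(0,-b)$ give the second.

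\emph{No solution escapes.} By Lemma~\ref{lem:conservation}(i), it remains to exclude a solution over $\mathcal K$ for which some $w_i$ has a negative coordinate. Given such a solution, choose a minimal $w=(w',w'')$ among the $w_i$ that has a negative coordinate. If $x_i=0$ or $y_i=0$, then the $i$-th equation forces the other variable to have nonnegative valuation. Hence $w\in\QQ^2$.

Let $R$ be as in Lemma~\ref{lem:leading}. For each $i\in R\setminus\{e\}$, the form $\init_wf_i$ vanishes at $(\lc x_i,\lc y_i)$. Since $|R|\geq2$, such an $i$ exists. So $w$ is an inward normal of an outer edge of $P_i$, and the angle $\theta$ of this edge satisfies $\theta\geq\theta_0$. By Lemmas~\ref{lem:leading} and~\ref{lem:initial}, we must have $e\in R$ and $\init_wf_e(\lc x_e,\lc y_e)\neq0$. We now take valuations in $x_e^ag(y_e)=\tau h(y_e)$.
\begin{itemize}
\item Suppose $w''<0$, so that $0<\theta<\pi$. We get $aw'+w''\deg g=1+w''\deg h$, that is, $w\cdot\varepsilon=1$. But $w\cdot\varepsilon$ is a positive multiple of $\sin(\theta_0-\theta)\le0$.
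\item Suppose $w''\geq0$, so that $w'<0$. We get $\nu(g(y_e))=1+\nu(h(y_e))-aw'>0$. Since $g(0)\neq0$, this forces $w''=0$ and $g(\lc y_e)=0$. Then $\init_wf_e=x^ag(y)$ vanishes at $(\lc x_e,\lc y_e)$.
\end{itemize}
Both cases are contradictory.
\end{proof}

\begin{proposition}\label{prop:inner}
The multiplicity of $\mathcal Z$ at the origin is $S^-_M(\mathbf P)$.
\end{proposition}

\begin{proof}
If some $f_i$ is not of type $3$, then it has a constant term and $P_i$ has no inner edge, so both numbers vanish. Otherwise $f_i=x^{a_i}-c_iy^{b_i}$ for all $i$. The inner edges are then ordered by increasing $a_i/b_i$, so the claim is that the multiplicity equals $\prod_{i\in B}a_i\prod_{i\notin B}b_i$ for the greedy basis $B$ of this order.

We use induction on $N$. Let $e$ be the first element. If $e$ is a loop, the multiplicity is $b_e$ times the one for $V\backslash e$, as required. Otherwise, replace $f_e$ by $x^{a_e}-\tau c_ey^{b_e}$. At $\tau=0$ the zero scheme is finite by Proposition~\ref{prop:outer} for $V/e$. Its multiplicity at the origin is $a_e$ times the one for $V/e$, as required.

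By Lemma~\ref{lem:conservation}(ii), it remains to exclude a nonzero solution over $\mathcal K$ with positive valuations. For such a solution, $x_i=0$ if and only if $y_i=0$. So there is a minimal $w=(w',w'')\in\QQ^2_{>0}$ among the $w_i$. Let $R$ be as in Lemma~\ref{lem:leading}. Then $e\in R$ by Lemma~\ref{lem:initial}, and $R$ contains some $i\neq e$. The two equations give $a_ew'=b_ew''+1$ and $a_iw'=b_iw''$. Hence $a_i/b_i=w''/w'<a_e/b_e$, contrary to the choice of $e$.
\end{proof}

\begin{lemma}\label{lem:torus}
If $M$ is connected and $N\geq2$, then every point of $\mathcal Z$ other than the origin lies in $\Lambda_V^\circ$.
\end{lemma}

\begin{proof}
Let $O\subseteq(\KK^2)^E$ be the torus orbit on which $x_i=0$ exactly for $i\in I$ and $y_i=0$ exactly for $i\in J$. Put $U=I\cap J$. Then
\[
\dim(\Lambda_V\cap O)\le N-\rk I-\rk^\perp J .
\]
No $f_i$ is divisible by $x$ or $y$. So the equations with $i\notin U$ cut out a subset of $O$ that is empty or has codimension $N-|U|$. Since the coefficients are general, we may move this subset by a general element of the torus. By Kleiman's theorem \cite{Kle}, it can then meet $\Lambda_V$ only if $\rk I+\rk^\perp J\le|U|$. On the other hand,
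\[
\rk I+\rk^\perp J\ \geq\ \rk U+\rk^\perp U=|U|+\rk U+\rk(E\setminus U)-\rk E .
\]
By connectedness, $U=E$ or $U=\emptyset$. In the first case $O$ is the origin. In the second case $I$ consists of loops and $J$ of coloops, so both are empty.
\end{proof}

\subsection{A closed formula}\label{sec:closed}

We can now count roots for arbitrary Newton polygons. For $M=U_{1,2}$, the system below consists of two equations on a two-dimensional torus, so the count is the mixed area of Bernstein's theorem \cite{Ber}.

\begin{theorem}\label{thm:roots}
Let $V\subseteq\KK^E$ have connected matroid $M$, with $N\geq2$. For general Laurent polynomials $f_i$ with Newton polygons $P_i$, the system
\[
x\in V,\qquad y\in V^\perp,\qquad f_i(x_i,y_i)=0\quad(i\in E)
\]
has exactly $S^+_M(\mathbf P)-S^-_M(\mathbf P)$ solutions with nonzero coordinates.
\end{theorem}

\begin{proof}
For elementary polynomials, this follows from Propositions~\ref{prop:outer} and~\ref{prop:inner} and Lemma~\ref{lem:torus}; the solutions are simple by Lemma~\ref{lem:additive}. By Lemmas~\ref{lem:S}(i) and~\ref{lem:additive}, both sides are translation invariant and Minkowski additive in each argument. So it suffices to show that the elementary polygons generate the group of formal Minkowski differences of lattice polygons modulo translation.

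Such a difference is determined by its signed edge lengths in all clockwise directions. The polygons of types $5$, $6$ and $4$ each have exactly one edge that is not parallel to an axis, with primitive clockwise vector $(a,b)$, $(-a,-b)$ and $(a,-b)$ respectively. The segment of type $3$ has the two edges $(a,-b)$ and $(-a,b)$. Subtracting integer multiples of these four types, we can remove all edges that are not parallel to an axis. The remaining edge vectors add up to zero, so they form an integer combination of types $1$ and $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s,t$ be positive multiples of $k$, and put $P=\conv(\bo,\bs,\bt)$. By Lemma~\ref{lem:conormal} and Proposition~\ref{prop:reduction}, the left-hand side equals
\[
\frac{k^{n+1}}{k\,|p-q|}\,Z_V(P,\dots,P).
\]
By Theorem~\ref{thm:roots} and Lemma~\ref{lem:S}(iii), we have $Z_V(P,\dots,P)=\Phi_M(P)$. The paths $\gamma^\pm$ visit $\bo,\bs,\bt$ in an order that does not depend on $s,t>0$. So both sides are polynomials in $s$ and $t$, and they agree identically.
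\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
The cone over $L^m$ is the product of the corresponding cones for the components of $M$. Hence both sides are multiplicative over components. For a coloop both sides equal $1$, because $v-u=m$. We may therefore assume that $M$ is connected and $n\geq1$.

Apply Theorem~\ref{thm:main} with $(p,q)=(m,0)$ and $(s,t)=(z,1)$. Its left-hand side becomes $z^{n-d}\sum_j\mu_j(L^m)z^j$, and we have $\bt=(m,0)$ and $\bs=(-u,z)$. By \eqref{eq:path}, a path with the two steps $(\alpha,z)$ and $(\alpha',-z)$ has the value
\[
z^{n-d}\sum_{A\subseteq E}(-1)^{\nl A}\alpha^{\rk A}\alpha'^{\,d+1-\rk A}=z^{n-d}(-\alpha)^{d+1}\chi_M(-\alpha'/\alpha).
\]
If $m<0$, we take $\gamma^+=(\bt,\bs,\bo)$, which has $(\alpha,\alpha')=(-v,u)$. If $0<m<1$, we take $\gamma^+=(\bo,\bs,\bt)$, which has $(\alpha,\alpha')=(-u,v)$. In both cases $\gamma^-$ is horizontal and contributes $0$.

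If $m\geq1$, we take $\gamma^+=(\bs,\bt)$ and $\gamma^-=(\bs,\bo,\bt)$. The last step of $\gamma^-$ is horizontal and can be omitted. Hence $\Phi_M=z^{n-d}(v^{d+1}-u^{d+1})$. Multiplying by $k^n/|m|$ finishes the proof.
\end{proof}

\section{Consequences and Generalizations}\label{sec:applications}

\subsection{Dual degrees, distance degrees and determinants}

\begin{corollary}\label{cor:dual}
Let $m\in\QQ\setminus\{0,1\}$ have denominator $k$. Then $(L^m)^\vee$ is a hypersurface if and only if $M$ is connected. In that case
\[
\deg\,(L^m)^\vee=k^n|m-1|^d\cdot\begin{cases}\beta(M)&\text{if }m<1,\\ d+1&\text{if }m>1.\end{cases}
\]
\end{corollary}

\begin{proof}
Take the coefficient of $z^d$ in Theorem~\ref{thm:powers}. Each component of $M$ contributes a factor $v-u=m$, so the polynomial has degree at most $d+1-c(M)$. For connected $M$ the coefficient is the stated number, and $\beta(M)>0$.
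\end{proof}

\begin{example}
For connected $M$ and an integer $m\geq2$, Theorem~\ref{thm:powers} gives
\[
\mu_j(L^m)=\binom{d+1}{j}(m-1)^jm^{d-j}.
\]
These are the polar degrees of the $m$-th Veronese embedding of $\PP^d$, although $L^m$ is in general a singular projection of it. Their sum, the generic Euclidean distance degree \cite[Theorem 5.4]{DHOST}, is $\big((2m-1)^{d+1}-(m-1)^{d+1}\big)/m$. For a general plane in $\PP^3$ and $m=2$, we recover the polar degrees $4,6,3$ of Steiner's surface.
\end{example}

Let $A$ be a $(d+1)\times(n+1)$ matrix with row span $\widehat L$. Let $E_{L,m}(\eta)$ be the Chow form of $L^m$ evaluated at $A\operatorname{diag}(\eta)$. For $m=-2$ this is the principal matroid determinant of \cite{MT}. It is factored for all integers $m\le-2$ in \cite{BKW2}, where other exponents are the subject of conjectures.

\begin{corollary}
If $M$ is connected and $m\geq1$ is an integer, then $E_{L,m}$ is irreducible, and it is the equation of $(L^{m+1})^\vee$.
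\end{corollary}

\begin{proof}
The form $E_{L,m}$ has degree $(d+1)\deg L^m=(d+1)m^d$. It vanishes at $\eta$ if and only if $\eta x^m\in\widehat{L}^\perp$ for some $x\in L$. The points $x\in L$ with zero set $F$ form a set of dimension at most $d-\rk F$. Each of them imposes $\rk(E\setminus F)\geq d+1-\rk F$ linear conditions on $\eta$. Hence $E_{L,m}\neq0$. It vanishes on $L_{-m,1}=(L^{m+1})^\vee$, which by Corollary~\ref{cor:dual} is an irreducible hypersurface of degree $(d+1)m^d$.
\end{proof}

\subsection{The Tutte polynomial}

\begin{corollary}\label{cor:tutte}
Let $M$ be connected, and let $p\ge2$ and $q\le-1$ be integers. Put $X=1+\frac{pt}{(p-1)s}$ and $Y=1+\frac{(q-1)s}{qt}$. Then
\[
\sum_i\delta_i(L_{p,q})s^{n-i}t^{i+1}=\frac{\big((p-1)s\big)^{d+1}(-qt)^{n-d}}{p-q}\,\Big(X^{d+1}Y^{n-d}-T_M(X,Y)\Big).
\]
In particular, given $n$ and $d$, the polar degrees of the varieties $L_{p,-1}$ with $p\geq2$ determine $T_M$.
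\end{corollary}

\begin{proof}
Expand $\langle\bs,\bt\rangle_M-\langle\bs,\bo,\bt\rangle_M$ by \eqref{eq:path}. For $q=-1$, the formula gives $T_M$ on the hyperbolas $(X-1)(Y-1)=2p/(p-1)$. The union of these is Zariski dense in the plane.
\end{proof}

\begin{example}
For $M=U_{2,4}$ and $(p,q)=(2,-1)$, we obtain $4s^3t+9s^2t^2+4st^3$. To compare, $L_{2,-1}$ is parametrized on $L\times L^\perp\cong\PP^1\times\PP^1$ by the forms $x_i^2\prod_{j\neq i}y_j$ of bidegree $(2,3)$. They have four base points, with local ideals $(x_i^2,y_i)$. The resulting self-intersection number is $12-4\cdot2=4$, in agreement with $\delta_2=4$.
\end{example}

One might expect $T_M$ to determine the polar degrees of all $L_{p,q}$. This fails already for the reciprocal of the matroid discriminant.

\begin{example}\label{ex:notTutte}
Consider two connected matroids of rank $3$ on $\{0,\dots,6\}$, each having $\{0,1\}$ as its only parallel pair. In $M_1$, the lines with at least three distinct points are $\{0,1,2,3\}$, $\{2,4,5\}$ and $\{3,4,6\}$. In $M_2$, the only such line is $\{2,3,4,5\}$. Both matroids are realizable over $\KK$. Each has one rank-two flat of size $4$ and five of size $3$, so $T_{M_1}=T_{M_2}$.

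Count the chains $A_1\subseteq A_2$ by the sizes and ranks of their members. The counts for $M_1$ and $M_2$ differ only when $(|A_1|,|A_2|)=(2,4)$, because $\{0,1\}$ lies in the rank-two flat of size $4$ in $M_1$ but not in $M_2$. For the rank pairs $(1,2)$, $(1,3)$, $(2,2)$, $(2,3)$ the differences are $1,-1,-1,1$. Hence every path $\gamma$ with three steps satisfies
\[
\langle\gamma\rangle_{M_1}-\langle\gamma\rangle_{M_2}=\alpha_1\beta_3^2(\beta_1\alpha_2-\alpha_1\beta_2)(\beta_2\alpha_3-\alpha_2\beta_3).
\]
For $L_{-2,-1}=((L^{-1})^\vee)^{-1}$ we have $\gamma^+=(\bt,\bs,\bo,\bt)$, and $\gamma^-$ is constant. The difference above is then $3s^3t^4+2s^2t^5$. So the two values of $\delta_3$ differ by $3$, and the two values of $\delta_4$ differ by $2$.
\end{example}

\subsection{A different exponent in each coordinate}\label{sec:mixed}

Let $m_0,\dots,m_n$ be nonzero integers, and let $X\subseteq\KK^E$ be the closure of the set of points $(x_0^{m_0},\dots,x_n^{m_n})$ with $x\in\widehat L\cap(\KK^\times)^E$. In general $X$ is not a cone. The role of the polar degrees is then played by the bidegrees $b_j(\Gamma)$ of its conormal variety $\Gamma$, which are studied in \cite{MRWW} in connection with linear optimization.

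\begin{theorem}
Let $M$ be connected, and put $g=\gcd(m_0,\dots,m_n)$. For positive integers $s,t$,
\[
C_\Gamma(s,t)=\frac{S_M^+(\mathbf P)-S_M^-(\mathbf P)}{g},\qquad P_i=\conv\big(\bo,\ (tm_i,0),\ (s-sm_i,s)\big).
\]
In particular, the bidegrees depend only on $M$ and the exponents. If all $m_i$ are positive, and $B_{\max}$ and $B_{\min}$ are bases of maximal and minimal weight $\sum_{i\in B}m_i$, then
\[
C_\Gamma(s,t)=\frac{s^{n-d}}{g}\bigg(\prod_{i\in B_{\max}}\big(m_it+(m_i-1)s\big)-\prod_{i\in B_{\min}}(m_i-1)s\bigg).
\]
\end{theorem}

\begin{proof}
In Section~\ref{sec:reduction}, take $k=1$, $(p_i,q_i)=(m_i,0)$ and $\kappa_i=1/m_i$. Then $\sum\eta_i\,d\xi_i=\sum y_i\,dx_i=0$, so the variety $\Gamma$ constructed there is the conormal variety of $X$. The first formula now follows from Proposition~\ref{prop:reduction} and Theorem~\ref{thm:roots}.

If $m_i>0$, then $P_i$ has a single outer edge, with vector $(m_it+(m_i-1)s,-s)$. These edges are ordered by decreasing $m_i$, so their greedy basis has maximal weight. If all $m_i\geq2$, then each $P_i$ has a single inner edge, with vector $((m_i-1)s,-s)$, and these edges are ordered by increasing $m_i$. If some $m_i=1$, then both $S_M^-(\mathbf P)$ and the second product vanish.
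\end{proof}

\begin{remark}
The diagonal $p=q\neq0$, excluded in Theorem~\ref{thm:main}, gives nothing new. For connected $M$, the product $L\star L^\perp$ is a hyperplane \cite[Section 2]{BKW1}, so its powers are covered by Theorem~\ref{thm:powers}. Our proofs do use a realization of $M$ in characteristic zero. We have not shown that $S_M^+-S_M^-$ equals the corresponding tropical intersection number for other matroids.
\end{remark}

\end{document}
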